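\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
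\newcommand{\bY}{\mathbf{Y}}\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\zero}{\mathbf{0}}

\title{Linear Systems with Outlying Singular Values\\ via a Sketched Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Derezi\'nski, Musco, and Yang: an $n\times n$ linear system with only $k$ outlying large singular values can be solved in $\tilde O(n^{2.065}+k^\omega)$ time. Earlier proofs shrink the outliers with a preconditioner, which must then be inverted to high accuracy by further iterative solvers. We enlarge the outliers instead. A heavily weighted penalty, built from two sparse sketches, preserves the solution and splits the spectrum into two clusters. One call to the unpreconditioned conjugate gradient method then solves the penalized system.

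The argument handles rectangular, regularized, and positive definite systems together, and it lowers the dependence on the accuracy from $\log^3(1/\epsilon)$ to $\log(1/\epsilon)$. Like the original theorem, it is set in the real RAM model.
\end{abstract}

\section{Introduction}\label{s:intro}

A dense $n\times n$ linear system $\bA\bx=\bb$ can be solved directly in $O(n^\omega)$ time, where $\omega$ is the exponent of matrix multiplication. The conjugate gradient method (CG) needs only $O(n^2)$ time per step, but its number of steps grows with the condition number. In many applications the ill-conditioning is confined to a few directions, and one can hope to pay the direct cost for those directions alone. This leads to the following question, studied in \cite{DY24,DMY25,DS26}.

\begin{problem}\label{p:main}
Let $\bA$ be an invertible $n\times n$ matrix whose singular values $\sigma_1\ge\dots\ge\sigma_n$ satisfy $\sigma_{k+1}=O(\sigma_n)$. How quickly can $\bA\bx=\bb$ be solved?
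\end{problem}

CG on the normal equations spends about one step on each outlier, for a total time of $\tilde O(n^2k)$ \cite{AL86}.\footnote{In this section and in the proof of Theorem~\ref{thm:main}, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$ and in the condition number, as in \cite[Theorem 1.1]{DMY25}.} A block Kaczmarz method takes $\tilde O(n^2+nk^{\omega-1})$ time \cite{DY24}. Derezi\'nski, Musco, and Yang \cite{DMY25} removed the mixed term and obtained $\tilde O(n^{2.065}+k^\omega)$ with three nested preconditioned solvers. Derezi\'nski and Sidford \cite{DS26} later reached $\tilde O(n^2+k^\omega)$ with a recursive chain of preconditioners.

\subsection{Main Results}

We show that the theorem of \cite{DMY25} requires no nesting of solvers at all.

\begin{theorem}[Main result]\label{thm:main}
Let $\bA$ and $k$ be as in Problem~\ref{p:main}, and let $\bb\in\R^n$ and $\epsilon\in(0,1)$. With high probability, a vector $\tilde\bx$ satisfying $\|\bA\tilde\bx-\bb\|\le\epsilon\|\bb\|$ can be computed in time
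\[
\tilde O\Big(n^{2+\frac{\omega-2}{2\omega+1}}\log(2/\epsilon)+k^\omega\Big).
\]
For $\omega\le 2.372$, this is $\tilde O(n^{2.065}\log(2/\epsilon)+k^\omega)$.
\end{theorem}

This is \cite[Theorem 1.1]{DMY25}, with one factor of $\log(1/\epsilon)$ in place of three. We derive it from Theorem~\ref{thm:tech}, which corresponds to the general form \cite[Theorem 3.1]{DMY25}. That form allows rectangular matrices, any regularization, any spectrum, and input given as either $\bA$ or $\bA^\top\bA$. For very sparse inputs, our bound includes a cost that the algorithm of \cite{DMY25} also incurs but that is missing from its stated running time; see Remark~\ref{r:compare}.

Our contribution is the proof. It assumes only the existence of sparse subspace embeddings, the textbook error bound for CG, and fast dense linear algebra. We do not recover the stronger bound of \cite{DS26} for dense matrices.

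\subsection{Our Techniques}

Consider a system $\bH\bx=\bc$ with $\bH=\bA^\top\bA+\lambda\bI$. We begin with two ingredients from \cite{DMY25,DS26}. First, for a threshold $\nu$ set by the tail of the spectrum, a sparse sketch gives a matrix $\bB$ with few rows such that $\bB^\top\bB+\nu\bI$ is within a constant factor of $\bA^\top\bA+\nu\bI$. Second, although the small matrix $\bB\bB^\top+\nu\bI$ is too expensive to form, another sketch gives a constant-factor approximation $\bW$ to it.

\medskip\noindent\textbf{Why Earlier Proofs Use Inner Solvers.}
The simplest earlier route we know is the non-recursive case of \cite[Section 2.1]{DS26}. It preconditions with $\bB^\top\bB+\nu\bI$, using the Woodbury formula
\[
(\bB^\top\bB+\nu\bI)^{-1}=\nu^{-1}\big(\bI-\bB^\top(\bB\bB^\top+\nu\bI)^{-1}\bB\big).
\]
In the outlying directions the two terms on the right almost cancel, so $\bW$ cannot be substituted for $\bB\bB^\top+\nu\bI$. The proof therefore needs a high-accuracy inner solver, a bound on how its error passes through the formula, and an accelerated outer method that tolerates this error. In \cite{DMY25} there is one more level of solvers, and the last requirement is met by a stability analysis of preconditioned Lanczos (inexact Chebyshev iteration is noted there as an alternative).

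\medskip\noindent\textbf{A Penalty in Place of a Preconditioner.}
We introduce one new variable for each row of $\bB$, choose a large weight $\rho$, and minimize
\begin{equation}\label{eq:objective}
\bx^\top\bH\bx-2\bc^\top\bx+\rho\,\|\bB\bx+\sqrt\nu\,\by\|_{\bW^{-1}}^2
\end{equation}
over $\bx$ and $\by$. For every $\bx$, some $\by$ makes the penalty vanish. Hence the optimal $\bx$ is exactly $\bH^{-1}\bc$, whatever $\bW$ is. Nothing has to cancel, and a constant-factor approximation $\bW$ is enough.

\medskip\noindent\textbf{Two Clusters of Eigenvalues.}
The role of $\bW^{-1}$ is to put all nonzero eigenvalues of the penalty within a constant factor of $\rho$, where they dominate $\bH$. On the subspace where the penalty vanishes, a vector $\bx$ in an outlying direction is accompanied by a long vector $\by$, which holds the Rayleigh quotient down to $O(\nu)$. The spectrum of \eqref{eq:objective} thus has one cluster near $\rho$ and a second cluster whose condition number is $O(1+\nu/\lambda_{\min}(\bH))$. CG pays only a logarithmic factor for the distance between them. The work of the inner solver is now done by one factor of a polynomial, which appears only in the analysis.

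\subsection{Additional Related Work}

It is classical that a large penalty opens a gap in the spectrum and that CG can exploit the gap; see Dost\'al \cite{Dos99}, and Golub and Greif \cite{GG03} for the related augmented Lagrangian approach. In those works the constraints come with the problem. Bounds for CG on separated clusters are also known \cite{AL86,KMS22}, and Lemma~\ref{lem:cg} is an elementary instance. Lemma~\ref{lem:ridge} follows from results of Cohen, Nelson, and Woodruff \cite{CNW16} and is used in both \cite{DMY25} and \cite{DS26}. We prove both lemmas here. What we believe is new is the artificial constraint in \eqref{eq:objective} and the description of the resulting spectrum in Lemma~\ref{lem:spectrum}.

Other randomized treatments of outliers include Nystr\"om preconditioning \cite{FTU23}, range deflation \cite{BJH25}, and coordinate descent constrained to a subspace \cite{LR25}. Huh, Cartis, and Nakatsukasa \cite{HCN26} also use a two-interval convergence bound. They bring the leading singular values to a common level with a preconditioner formed from the SVD of a CUR approximation.

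\section{Preliminaries}

\paragraph{Notation.}
We write $\|\bx\|_\bM=(\bx^\top\bM\bx)^{1/2}$, and $\bM\approx_a\bM'$ if $a^{-1}\bM'\preceq\bM\preceq a\bM'$ in the Loewner order. For a matrix $\bX$ with $n$ columns, $\sigma_1^2(\bX)\ge\dots\ge\sigma_n^2(\bX)$ are the eigenvalues of $\bX^\top\bX$. The number of stored entries of $\bX$ is $\nnz(\bX)$. We assume it is at least the number of rows and of columns; for a matrix of full column rank, deleting the zero rows ensures this. Unless stated otherwise, $\tilde O(\cdot)$ hides factors polylogarithmic in $mn/\delta$, where the input is $m\times n$ and $\delta$ is the failure probability. High probability means probability $1-1/\mathrm{poly}(n)$.

\paragraph{Sparse Subspace Embedding.}
The following is our only probabilistic tool.

\begin{fact}[{\cite[Theorem 4.2]{Coh16}}]\label{f:ose}
For $d,m\ge1$ and $\delta\in(0,1/2)$, one can sample in $\tilde O(m)$ time a matrix $\bS$ with $m$ columns, $O(d\log(d/\delta))$ rows, and $O(\log(d/\delta))$ nonzeros per column, with the following property. For each fixed subspace $V\subseteq\R^m$ of dimension at most $d$, with probability at least $1-\delta$,
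\begin{equation}\label{eq:ose}
|\langle\bS\bu,\bS\bv\rangle-\langle\bu,\bv\rangle|\le\tfrac16\|\bu\|\|\bv\|\qquad\text{for all }\bu,\bv\in V.
\end{equation}
\end{fact}

\paragraph{Conjugate Gradient.}
A step of CG costs one matrix-vector product and a constant number of vector operations. We use its standard error bound.

\begin{fact}[{see \cite[Section 6.11]{Saa03}}]\label{f:cg}
Let $\bK$ be positive definite. After $t$ steps from $\zero$ on a system with matrix $\bK$ and solution $\bz^*$, the CG iterate $\tilde\bz$ satisfies
\[
\|\tilde\bz-\bz^*\|_\bK\le\max_{u\in\operatorname{spec}(\bK)}|p(u)|\cdot\|\bz^*\|_\bK
\]
for every polynomial $p$ of degree at most $t$ with $p(0)=1$. Moreover, for $0<\alpha<\beta$, the degree-$j$ Chebyshev polynomial $q$ of the interval $[\alpha,\beta]$, scaled so that $q(0)=1$, has all its roots in $[\alpha,\beta]$ and satisfies $|q|\le2e^{-2j\sqrt{\alpha/\beta}}$ there.
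\end{fact}

\paragraph{Computational Model.}
As in \cite{DMY25}, arithmetic and square roots are exact and have unit cost. We make no claim about finite precision. We let $\omega\in(2,3]$ be any exponent for which $s\times s$ matrices can be multiplied in $O(s^\omega)$ time. Inversion and Cholesky factorization then have the same cost \cite{BH74}. The value $\omega=2.372$ is admissible \cite{WXXZ24}. The recent bound of $9/4$ on the exponent \cite{Ope26} lowers the $2.065$ in Theorem~\ref{thm:main} to $2.046$.

\section{Main Technical Results}

Our general result concerns the system $(\bA^\top\bA+\lambda\bI)\bx=\bc$. From here on we write
\[
\bG=\bA^\top\bA,\qquad \bH=\bG+\lambda\bI,\qquad \sigma_i=\sigma_i(\bA),\qquad \mu=\sigma_n^2+\lambda,\qquad \kappa^2=(\sigma_1^2+\lambda)/\mu.
\]
Thus $\mu$ is the least eigenvalue of $\bH$, and $\kappa\le\sigma_1/\sigma_n$.

\begin{theorem}[Main technical result]\label{thm:tech}
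Let $\bA\in\R^{m\times n}$ and $\lambda\ge0$ be such that $\mu>0$. Let $\bc\in\R^n$ and $\bx^*=\bH^{-1}\bc$. Fix $\epsilon,\delta\in(0,1)$, an integer $1\le l<n$, and a number
\begin{equation}\label{eq:nu}
\nu\ge\lambda+\frac1l\sum_{i>l}\sigma_i^2,
\end{equation}
and put $\chi=1+\nu/\mu$. Algorithm~\ref{alg:main} runs in time $\tilde O\big((\nnz(\bA)+l^2)\,t+l^\omega\big)$. If $t$ is at least a sufficiently large constant times $\sqrt\chi\,\log(n\kappa\chi)\log(2/\epsilon)$, then with probability at least $1-\delta$ its output satisfies
\[
\|\tilde\bx-\bx^*\|_\bH\le\epsilon\|\bx^*\|_\bH.
\]
If $\bG$ is given instead of $\bA$, the same holds with $\nnz(\bG)$ in place of $\nnz(\bA)$.
\end{theorem}

\begin{remark}\label{r:compare}
Theorem 3.1 of \cite{DMY25} supplies its algorithm with the parameter $\lambda_0=\frac2l\sum_{i>l}\sigma_i^2$, and is stated in terms of $\bar\kappa_{l,\lambda}^2=\frac1{n-l}\sum_{i>l}\sigma_i^2/\mu\le\kappa^2$. Taking $\nu=\lambda+\lambda_0$ gives $\chi\le2+2\frac nl\bar\kappa_{l,\lambda}^2$, so our running time is
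\[
\tilde O\Big(\big(\nnz(\bA)+l^2\big)\Big(1+\sqrt{n/l}\;\bar\kappa_{l,\lambda}\Big)\log(2\kappa)\log(2/\epsilon)+l^\omega\Big).
\]
The bound stated there is $\tilde O(\nnz(\bA)\sqrt{n/l}\,\bar\kappa_{l,\lambda}\log^3(\kappa/\epsilon)+l^\omega)$. Ours has fewer logarithms and two additional terms, both of which their algorithm also incurs. The term $1$ says that the input must be read. The term $l^2$ pays for multiplying by a dense matrix of order $\tilde O(l)$ in each step. Their Algorithms 2 and 5 perform such multiplications (by $\bM_2^{-1}$, $\bM_{3a}^{-1}$, and $\bM_{3b}^{-1}$), but their cost analysis omits them.

The term $l^2$ is absorbed if $l^2\le\nnz(\bA)$, which includes every dense square or tall input, or if $t\le l^{\omega-2}$. In the remaining case we match the actual cost of their algorithm, and we do not claim the bound as printed.
\end{remark}

Theorem~\ref{thm:main} follows by choosing $l$ as in \cite{DMY25} and searching for $\nu$.

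\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma_{k+1}\le\kappa_0\sigma_n$ for a fixed constant $\kappa_0$, and set $l=\max\{k,\lceil n^{5/(2\omega+1)}\rceil\}$. If $l\ge n$, solve the system directly in $O(l^\omega)$ time. Otherwise take $\lambda=0$, $\bc=\bA^\top\bb$, and $\delta=1/\mathrm{poly}(n)$. The guarantee of Theorem~\ref{thm:tech} then reads $\|\bA\tilde\bx-\bb\|\le\epsilon\|\bb\|$.

For $i=0,1,2,\dots$, guess that $\sigma_n^2$ is about $g=2^{-i}\|\bA\|_F^2$, and run Algorithm~\ref{alg:main} with
\[
\nu=\kappa_0^2\,g\,n/l,\qquad t=\Theta\big(\sqrt{n/l}\,(i+\log n)\log(2/\epsilon)\big).
\]
Stop as soon as the output has residual at most $\epsilon\|\bb\|$. Some $i\le\log_2(n\kappa^2)$ gives $\sigma_n^2\le g\le2\sigma_n^2$. For that $i$, condition \eqref{eq:nu} holds, $\chi=O(n/l)$, and $\kappa^2\le2^{i+1}$. So $t$ is large enough, and the run succeeds with high probability. The total time is $\tilde O(n^{2.5}l^{-1/2}\log(2/\epsilon)+l^\omega)$, or $O(l^\omega)$ in the direct case. With $\theta=\frac{5\omega}{2\omega+1}=2+\frac{\omega-2}{2\omega+1}$, we have $n^{2.5}l^{-1/2}\le n^\theta$ and $l^\omega=O(n^\theta+k^\omega)$.
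\end{proof}

\subsection{Application to Regularized Linear Systems}

Theorem~\ref{thm:tech} retains the gain from strong regularization, where $\bar\kappa_{l,\lambda}\ll1$. In particular, it yields the result of \cite[Theorem 3.2]{DMY25} on kernel ridge regression.

\begin{corollary}
Let $\bG$ be an $n\times n$ positive semidefinite matrix, let $\lambda>0$, and let $d_\lambda=\tr(\bG(\bG+\lambda\bI)^{-1})$. Given a positive integer $l\ge2d_\lambda$, the system $(\bG+\lambda\bI)\bx=\bc$ can be solved with the guarantee of Theorem~\ref{thm:tech} in time $\tilde O(n^2\log(2\kappa)\log(2/\epsilon)+l^\omega)$.
\end{corollary}

\begin{proof}
We may assume $l<n$, since otherwise a direct solver suffices. Let $\sigma_i^2$ be the eigenvalues of $\bG$. Each eigenvalue above $\lambda$ contributes more than $1/2$ to $d_\lambda$, so $\sigma_i^2\le\lambda$ for $i>l$. Hence $\sum_{i>l}\sigma_i^2\le2\lambda d_\lambda\le l\lambda$. Apply Theorem~\ref{thm:tech} with $\nu=2\lambda$, for which $\chi\le3$.
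\end{proof}

\section{The Sketched Penalty Method}

Both sketches in the algorithm come from the next lemma, which is proved in Section~\ref{s:ridge}.

\begin{lemma}[Regularized embedding]\label{lem:ridge}
Let $\bX\in\R^{m\times n}$, $1\le d\le n$, $\delta\in(0,1/2)$, and $\nu\ge\frac1d\sum_{i>d}\sigma_i^2(\bX)$. Draw $\bS$ from Fact~\ref{f:ose} with dimension $2d$ and failure probability $\delta/n^2$. Then, with probability at least $1-\delta$,
\[
(\bS\bX)^\top(\bS\bX)+\nu\bI\approx_2\bX^\top\bX+\nu\bI.
\]
\end{lemma}

Algorithm~\ref{alg:main} applies CG to the optimality conditions of \eqref{eq:objective}. The matrices $\bB$, $\bC$, $\bH$, and $\bK$ are kept in factored form.

\begin{algorithm}[ht]
\caption{Sketched penalty method for $(\bA^\top\bA+\lambda\bI)\bx=\bc$.}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $\bA$ or $\bG=\bA^\top\bA$, vector $\bc$, parameters $\lambda,l,\nu,\delta$, number of steps $t$.
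\State Draw $\bS$ as in Lemma~\ref{lem:ridge} with $d=l$ and failure probability $\delta/2$. Let $s$ be its number of rows.
\State If $\bA$ is given, let $\bB=\bS\bA$. If $\bG$ is given, let $\bB=\bL^{-1}\bS\bG$, where $\bL\bL^\top=\bS\bG\bS^\top+\nu\bI$.
\State Draw $\bPhi$ as in Lemma~\ref{lem:ridge} for $\bX=\bB^\top$, with $d=s$ and failure probability $\delta/2$.
\State Form and invert $\bW=(\bB\bPhi^\top)(\bB\bPhi^\top)^\top+\nu\bI$.
\State With $\rho=6(\tr\bG+\nu)$ and $\bC=[\,\bB\;\;\sqrt\nu\,\bI_s\,]$, run $t$ steps of CG from $\zero$ on
\[
\bK\bz=\begin{bmatrix}\bc\\ \zero\end{bmatrix},\qquad\text{where}\qquad
\bK=\begin{bmatrix}\bH&\zero\\ \zero&\zero\end{bmatrix}+\rho\,\bC^\top\bW^{-1}\bC.
\]
\State \Return the first $n$ coordinates $\tilde\bx$ of the final iterate $\tilde\bz$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:tech}}

The proof has four parts. Write $\bM=\bB^\top\bB+\nu\bI$, and split vectors as $\bz=(\bx,\by)\in\R^n\times\R^s$. Then
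\begin{equation}\label{eq:form}
\bz^\top\bK\bz=\bx^\top\bH\bx+\rho\,\|\bC\bz\|_{\bW^{-1}}^2,\qquad \bC\bz=\bB\bx+\sqrt\nu\,\by.
\end{equation}
In particular, $\bK$ is positive definite for every $\nu>0$ and every draw of the sketches.

\paragraph{Part 1: The Two Sketches.}
We claim that, with probability at least $1-\delta$,
\begin{equation}\label{eq:good}
\bM\approx_3\bG+\nu\bI\qquad\text{and}\qquad\bW\approx_2\bB\bB^\top+\nu\bI=\bC\bC^\top.
\end{equation}
The second relation is Lemma~\ref{lem:ridge} for $\bX=\bB^\top$, conditionally on $\bS$; here $d=s$, so the tail sum is empty. If $\bA$ is given, the first relation is Lemma~\ref{lem:ridge} for $\bX=\bA$. If $\bG$ is given, apply the lemma to $\bX=\bG^{1/2}$ and put $\bY=\bS\bX$. Then
\[
\bG-\bB^\top\bB=\bX\big(\bI-\bY^\top(\bY\bY^\top+\nu\bI)^{-1}\bY\big)\bX=\nu\,\bX(\bY^\top\bY+\nu\bI)^{-1}\bX.
\]
This matrix is positive semidefinite and is at most $2\nu\,\bX(\bG+\nu\bI)^{-1}\bX\preceq2\nu\bI$. So $\bM\preceq\bG+\nu\bI\preceq3\bM$. A union bound over the two sketches gives the claim, and we assume \eqref{eq:good} in Parts 2 and 3.

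\paragraph{Part 2: The Penalized Spectrum.}
The next lemma is the central step, and it is deterministic.

\begin{lemma}[Two clusters]\label{lem:spectrum}
If \eqref{eq:good} holds, every eigenvalue of $\bK$ lies in $\big[\frac{\nu}{6\chi},\,3\nu\big]\cup\big[\frac\rho2,\,3\rho\big]$.
\end{lemma}

\begin{proof}
Since $\lambda\le\nu$, we have $\bH\preceq\bG+\nu\bI\preceq\chi\bH$. The choice of $\rho$ gives $\|\bH\|\le\rho$, and also $\|\bW\|\le2\|\bM\|\le6(\|\bG\|+\nu)\le\rho$.

\emph{The $s$ largest eigenvalues.} The nonzero eigenvalues of $\bC^\top\bW^{-1}\bC$ are the $s$ eigenvalues of $\bW^{-1}\bC\bC^\top$, which lie in $[1/2,2]$. The other summand of $\bK$ lies between $\zero$ and $\rho\bI$. So the $s$ largest eigenvalues of $\bK$ lie in $[\rho/2,3\rho]$.

\emph{The other $n$ eigenvalues.} The kernel of $\bC$ has dimension $n$. On it, $\sqrt\nu\,\by=-\bB\bx$, and therefore $\nu\|\bz\|^2=\bx^\top\bM\bx$. By \eqref{eq:form},
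\[
\bz^\top\bK\bz=\bx^\top\bH\bx\le3\,\bx^\top\bM\bx=3\nu\|\bz\|^2\qquad\text{for }\bz\in\ker\bC.
\]
By the Courant--Fischer theorem, the $n$ smallest eigenvalues of $\bK$ are at most $3\nu$.

\emph{The smallest eigenvalue.} For every $\bz$, the bounds $\bM\preceq3\chi\bH$ and $\bW\preceq\rho\bI$ give
\begin{align*}
\nu\|\bz\|^2=\nu\|\bx\|^2+\|\bC\bz-\bB\bx\|^2
&\le2\,\bx^\top\bM\bx+2\|\bC\bz\|^2\\
&\le6\chi\,\bx^\top\bH\bx+2\rho\|\bC\bz\|_{\bW^{-1}}^2\le6\chi\,\bz^\top\bK\bz.\qedhere
\end{align*}
\end{proof}

\paragraph{Part 3: Convergence.}
We use the following bound, which is proved in Section~\ref{s:cg}.

\begin{lemma}[CG on two clusters]\label{lem:cg}
Let $0<\alpha<\beta\le\rho$, and let $\bK$ be symmetric with spectrum in $[\alpha,\beta]\cup[\rho/2,3\rho]$. After $O\big(\sqrt{\beta/\alpha}\,\log(3\rho/\alpha)\log(2/\epsilon)\big)$ steps, and at all later steps, CG satisfies $\|\tilde\bz-\bz^*\|_\bK\le\epsilon\|\bz^*\|_\bK$.
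\end{lemma}

Take $\alpha=\nu/(6\chi)$ and $\beta=3\nu$, so that $\beta/\alpha=18\chi$. Condition \eqref{eq:nu} implies $\nu\ge\mu/n$, while $\tr\bG\le n\kappa^2\mu$. Hence
\[
3\rho/\alpha=108\chi(1+\tr\bG/\nu)\le108\chi(1+n^2\kappa^2),
\]
and the number of steps in Theorem~\ref{thm:tech} suffices. The solution of the penalized system is $\bz^*=(\bx^*,-\bB\bx^*/\sqrt\nu)$, because $\bC\bz^*=\zero$ and $\bH\bx^*=\bc$. Using \eqref{eq:form} at both ends,
\[
\|\tilde\bx-\bx^*\|_\bH\le\|\tilde\bz-\bz^*\|_\bK\le\epsilon\|\bz^*\|_\bK=\epsilon\|\bx^*\|_\bH.
\]

\paragraph{Part 4: Total Cost.}
Let $N$ be $\nnz(\bA)$ or $\nnz(\bG)$, according to the input. Both sketches have $\tilde O(l)$ rows and $\tilde O(1)$ nonzeros per column. Thus $\bS\bA\bPhi^\top$, or $\bS\bG\bS^\top$ and $\bS\bG\bPhi^\top$, can be formed in $\tilde O(N+l^2)$ time. The number $\tr\bG=\|\bA\|_F^2$ takes $O(N)$ time. The remaining setup, which produces $\bL^{-1}$, $\bW$, and $\bW^{-1}$, involves only matrices with $\tilde O(l)$ rows and columns and takes $\tilde O(l^\omega)$ time. Each step of CG multiplies a vector once by each of $\bH$, $\bB$, $\bW^{-1}$, and $\bB^\top$, in $\tilde O(N+l^2)$ time. The total is $\tilde O((N+l^2)t+l^\omega)$. \qed

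\subsection{Regularized Embedding from a Subspace Embedding}\label{s:ridge}

We split the singular vectors into blocks, as in \cite{CNW16}.

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
In this proof $\sigma_i=\sigma_i(\bX)$. Order an orthonormal eigenbasis of $\bX^\top\bX$ by decreasing eigenvalue. Cut it into consecutive blocks of $d$ vectors, the last possibly shorter, and let $V_0,V_1,\dots$ be their spans. By a union bound over at most $n^2$ pairs, with probability at least $1-\delta$, \eqref{eq:ose} holds on every subspace $\bX V_i+\bX V_j$. Write any $\bx$ as $\sum_j\bx_j$ with $\bx_j\in V_j$, taking $\bx_1=\zero$ if there is only one block. Expanding the squares gives
\[
\big|\,\|\bS\bX\bx\|^2-\|\bX\bx\|^2\big|\le\frac16\Big(\sum_j\|\bX\bx_j\|\Big)^2.
\]
For $j\ge2$ we have $\|\bX\bx_j\|\le\sigma_{jd+1}\|\bx_j\|$, and $\sigma_{jd+1}^2$ is at most the mean eigenvalue in block $j-1$. Hence $\sum_{j\ge2}\sigma_{jd+1}^2\le\nu$, and Cauchy--Schwarz gives $\sum_{j\ge2}\|\bX\bx_j\|\le\sqrt\nu\,\|\bx\|$. The vectors $\bX\bx_j$ are orthogonal, so the right side above is at most
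\[
\tfrac16\cdot3\big(\|\bX\bx_0\|^2+\|\bX\bx_1\|^2+\nu\|\bx\|^2\big)\le\tfrac12\big(\|\bX\bx\|^2+\nu\|\bx\|^2\big).\qedhere
\]
\end{proof}

\subsection{Conjugate Gradient on Two Clusters}\label{s:cg}

\begin{proof}[Proof of Lemma~\ref{lem:cg}]
Let $q$ be the Chebyshev polynomial of Fact~\ref{f:cg} with degree $j=\lceil\sqrt{\beta/\alpha}\,\ln(2/\epsilon)\rceil$, and set
\[
p(u)=q(u)\Big(1-\frac u{3\rho}\Big)^h,\qquad h=\big\lceil6j\ln(3\rho/\alpha)+6\ln(1/\epsilon)\big\rceil.
\]
On $[\alpha,\beta]$ we have $|p|\le|q|\le\epsilon$. Since $q(u)=\prod_{i=1}^j(1-u/r_i)$ with every $r_i\ge\alpha$, on $[\rho/2,3\rho]$ we have
\[
|p|\le(3\rho/\alpha)^j(5/6)^h\le(3\rho/\alpha)^je^{-h/6}\le\epsilon.
\]
Finally, $p(0)=1$ and $\deg p=j+h=O(j\log(3\rho/\alpha))$, so Fact~\ref{f:cg} gives the claim.
\end{proof}

\end{document}
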